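\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Anharmonicity doubles the information dimension of an impurity time series in the Fermi-Pasta-Ulam oscillator chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The information that an impurity carries about a long Fermi-Pasta-Ulam chain, of quartic coupling $\beta$ and temperature $T$, is studied analytically. Simulations by Romero-Bastida, Casta\~neda, and Braun indicated that the $(r,\tau)$ entropy of the impurity momentum depends qualitatively on the dynamics of the chain. Here the exact leading behavior of this entropy is proved in the limit of small $\beta T$ and fine resolution $r$, at embedding dimensions that need not grow with the size of the chain. The entropy is piecewise linear in $\ln(1/r)$. Its slope is $\min(1/\tau,2/\pi)$ down to $r\approx\beta T^{3/2}$ and $\min(1/\tau,4/\pi)$ below that scale, and no higher order of the interaction changes the slope again. Position and momentum obey the same law. For $\tau<\pi/4$ the law separates the anharmonic chain both from the harmonic chain and from Gaussian noise with an identical power spectrum. At arbitrary temperature the slope is shown to be at most $C(1+\beta T)^{1/4}$, uniformly in the size of the chain.
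\end{abstract}

\maketitle

\section{Introduction}

How much can be learned about a system of many particles by watching only one of them? A natural measure is the $(r,\tau)$ entropy, the information produced per unit time by a signal that is read with resolution $r$ at intervals $\tau$~\cite{GaspardWang}. It is computed from blocks of $m$ consecutive readings, and in any physical situation this embedding dimension $m$ is far smaller than the number $N$ of particles.

Gaspard {\it et al.} measured this entropy for a Brownian particle and took the outcome as evidence of microscopic chaos~\cite{Gaspard}. Nonchaotic models were soon found to give similar curves~\cite{Dettmann}. Cencini {\it et al.} showed numerically that a superposition of harmonic oscillations imitates noise, and argued that determinism becomes visible only when $m$ exceeds the dimension of the underlying motion~\cite{Cencini}. For local observations of extended systems it is expected that further degrees of freedom come into view as $r$ decreases, an effect studied mainly in coupled map lattices~\cite{Grassberger,Olbrich}. Exact results are available for stationary Gaussian signals. For these the coefficient of $\ln(1/r)$ in the entropy, called the information dimension rate, equals the measure of the set of frequencies where the spectral density is positive~\cite{GeigerKoch}. This gives $2/\pi$ per unit time for a densely sampled impurity in the infinite harmonic chain~\cite{Rubin}.

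For the anharmonic Fermi-Pasta-Ulam (FPU) chain the closest work is that of Romero-Bastida, Casta\~neda, and Braun~\cite{RCB}, who simulated a heavy impurity with $N=300\,000$ and $m$ around $60$. They reported that the entropy of the momentum has a plateau at low energy density $\epsilon$ and loses it at high $\epsilon$, whereas the position reveals nothing about the chain. A later study with the 0-1 test also favored the momentum, and failed to tell weak chaos from regular motion by its numerical indicator~\cite{ROB}. This evidence is numerical and qualitative. We know of no published formula for the entropy of the anharmonic chain.

In this work we derive such a formula in the weakly chaotic regime. With $\lambda=\ln(\sqrt T/r)$, $\ell=\ln(1/\beta T)$ and $x_+=\max(x,0)$, it reads
\be
h^{(m)}(r,\tau)=s_1\min(\lambda,\ell)+s_2(\lambda-\ell)_++o(\lambda),
\qquad s_k=\min\Big(\frac1\tau,\frac{2k}{\pi}\Big).
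\label{law}
\ee
It holds for the full Hamiltonian dynamics, with no assumption of ergodicity, in a limit with $\lambda\ll m\ll N$ that is specified below. The entropy has a kink whose location measures the anharmonicity. Under dense sampling the slope doubles at the kink and then stays fixed, even when $r/\sqrt T$ is smaller than every power of $\beta T$.

The paper is organized as follows. Section II introduces the model and two properties of its dynamics. In Sec.~III we prove Eq.~(\ref{law}) for the position. In Sec.~IV we treat the momentum, compare it with Gaussian noise, and obtain a bound valid at all energies. The meaning and limits of the results are discussed in Sec.~V, and Sec.~VI concludes.

\section{The Model and its Analytical Investigation}

We use the Hamiltonian of Ref.~\cite{RCB},
\be
H=\sum_{j=-N/2}^{N/2}\Big[\frac{p_j^2}{2M_j}+\frac12(x_{j+1}-x_j)^2+\frac\beta4(x_{j+1}-x_j)^4\Big],
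\ee
with periodic boundary conditions and $\beta\ge0$. The impurity has mass $M_0=M\ge1$, position $X=x_0$ and momentum $P=p_0$. All other masses equal $1$. The chain is in canonical equilibrium at temperature $T$, so that $\epsilon\simeq T$ when $\beta T$ is small. In the variables $q_j=(x_{j+1}-x_j)/\sqrt T$ and $v_j=p_j/(M_j\sqrt T)$,
\be
\dot q_j=v_{j+1}-v_j,\qquad M_j\dot v_j=f(q_j)-f(q_{j-1}),\qquad f(q)=q+gq^3,\qquad g=\beta T.
\label{motion}
\ee

Let $\mu_0$ be the product measure under which $v_j$ is centered Gaussian with variance $1/M_j$ and $q_j$ has density proportional to $e^{-q^2/2-gq^4/4}$. The invariant measure $\mu$ is $\mu_0$ conditioned on $\sum q_j=0$. For events that involve at most half of the bonds,
\be
\mu\le4\mu_0.
\label{dom}
\ee
To see this, let $\varphi_k$ be the density of a sum of $k$ independent bonds. For $k$ given bonds, $d\mu/d\mu_0=\varphi_{N+1-k}(\sum q_j)/\varphi_{N+1}(0)$. Each $\varphi_k$ is even and log-concave, and the maximum of such a density with variance $s^2$ lies between $1/(\sqrt{12}\,s)$ and $1/(\sqrt2\,s)$~\cite{Hensley}. The ratio is therefore at most $\sqrt{12}$.

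We follow the impurity for a time $\Theta=m\tau$. The vector $y=(y_0,\dots,y_{m-1})$ will denote either of the two records
\be
y_\alpha=\int_{\alpha\tau}^{(\alpha+1)\tau}v_0(t)\,dt\quad\mbox{(position increments)},\qquad
y_\alpha=Mv_0(\alpha\tau)\quad\mbox{(momenta)}.
\label{records}
\ee
Write $\rho=r/\sqrt T=e^{-\lambda}$, $g=e^{-\ell}$ and $\Lambda=m+\lambda$. Except in Theorem 4, we fix $M$ and $\tau$ and consider any sequence of the other parameters along which
\be
\lambda\to\infty,\qquad \ell\to+\infty,\qquad \frac{\ln\Lambda}{\min(\lambda,\ell)}\to0,\qquad \frac N\Lambda\to\infty.
\label{limit}
\ee
An example is $g\to0$ with $\rho$ a fixed positive power of $g$, $m\simeq\ell^2$ and any $N\ge\ell^3$. The harmonic chain is included as $\ell=\infty$. Estimates are meant to hold far enough along the sequence. The letter $C$ denotes constants that may change from line to line and depend only on $M$, $\tau$ and auxiliary choices kept fixed in the limit. Thus $g\Lambda^C\to0$ and $\Lambda^C=e^{o(\lambda)}$.

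Put $R=\lceil30(\Theta+\lambda)\rceil$, and let $G$ be the event that $|q_j(t)|,|v_j(t)|\le\Lambda$ for all $|j|\le R$ and $0\le t\le\Theta$. Any one of these variables $u$ satisfies $\sup u^4\le u(0)^4+4\int|u^3\dot u|\,dt$. By stationarity and Eq.~(\ref{dom}), the mean of this bound is at most $C\Lambda$. Markov's inequality and a union bound give $\mu(G)\ge1-C\Lambda^{-2}$.

On $G$ the record is close to a polynomial in the nearby initial data $\zeta=(q_j(0),v_j(0))_{|j|\le R}$. There are $n=4R+2$ such variables, and we use the norm $\|\zeta\|^2=\sum(|q_j|^2+M_j|v_j|^2)$.

\medskip\noindent{\bf Lemma 1.} {\it Let $K=\lceil4\lambda/\ell\rceil+1$. There is a real polynomial map $Y:\mathbb R^n\to\mathbb R^m$, of degree at most $2K+1$, such that $|y_\alpha-Y_\alpha(\zeta)|\le\rho$ on $G$ for every $\alpha$.}\medskip

{\it Proof.} Consider the infinite chain with initial data $\zeta$, extended by zero, and a complex coupling $\gamma$. Its equation is $\dot z={\cal L}z+\gamma{\cal N}(z)$, where $e^{t{\cal L}}$ is unitary, ${\cal N}$ is cubic and $\|{\cal N}(z)\|\le2\|z\|^3$. For complex $\|\zeta\|\le\Lambda^3$ and $|\gamma|\le\Lambda^{-8}$, the solution therefore exists on $[0,\Theta]$, has norm at most $2\Lambda^3$, and is holomorphic in $(\gamma,\zeta)$. Its record is a series $\sum_k\gamma^kY^{(k)}(\zeta)$, in which $Y^{(k)}$ is a homogeneous polynomial of degree $2k+1$. Cauchy's estimate gives
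\be
|Y^{(k)}_\alpha(\zeta)|\le C\Lambda^{3+8k}\qquad(\|\zeta\|\le\Lambda^3).
\label{cauchy}
\ee
Define $Y=\sum_{k\le K}g^kY^{(k)}$. Since $g\Lambda^8\le g^{1/2}$, the omitted terms add up to at most $C\Lambda^3\rho^2$.

It remains to compare this solution, at $\gamma=g$, with that of the ring. On $G$ both have amplitudes at most $2\Lambda^3$ for $|j|\le R$, and in this range $f$ has Lipschitz constant at most $2$. Let $\delta_k(t)$ be the largest difference between their coordinates at sites $|j|\le k$. Then $\delta_k(t)\le4\int_0^t\delta_{k+1}$ for $k<R$, so that $\delta_0\le3\Lambda^3(4\Theta)^R/R!\le3\Lambda^3e^{-R}$. Both errors are $o(\rho)$. $\square$

The second property concerns the frequencies at which the impurity can be made to respond. Harmonic waves that are even under $j\to-j$ move it at frequencies in $(-2,2)$. Odd waves leave it at rest. We show that the interaction with a suitable background makes the odd waves visible, at frequencies shifted into $(2,6)$. The background is complex, which is allowed because $Y$ is a polynomial. Write $e_\nu=(e^{i\nu\alpha\tau})_{0\le\alpha<m}$, and let $DY$ be the Jacobian matrix of $Y$.

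\medskip\noindent{\bf Lemma 2.} {\it There is a set ${\cal Z}$, depending only on $M$, $\tau$ and the type of record and having no accumulation point in ${\cal I}=(-2,2)\cup(2,6)$, with the following property. There is a point $\zeta^*\in\mathbb C^n$ with $\|\zeta^*\|\le\Lambda^2$ such that, uniformly for $\nu$ in any fixed compact subset of ${\cal I}\setminus{\cal Z}$,
\be
DY(\zeta^*)W_\nu=e_\nu+O\big(\Lambda^C(g+\rho)\big)
\label{columns}
\ee
for some $W_\nu\in\mathbb C^n$. For $|\nu|<2$ one has $\|W_\nu\|\le\Lambda^C$, and also $DY(0)W_\nu=e_\nu+O(\rho)$. For $\nu>2$ it is assumed that $\lambda>\ell$, and one has $\|W_\nu\|\le\Lambda^C/g$. The same holds with $Y^{(0)}+gY^{(1)}$ in place of $Y$.}\medskip

{\it Proof.} We first check that untruncated waves may be used. For $t\le\Theta$ the matrix elements of $e^{t{\cal L}}$ are bounded by $C$. Between sites at distance $d\ge15\Theta$ they are bounded by $\sum_{k\ge d}(2\Theta)^k/k!\le2e^{-d}$. Now $Y^{(0)}$ and $Y^{(1)}$ are the records of $e^{t{\cal L}}\zeta$ and $\int_0^te^{(t-s){\cal L}}{\cal N}(e^{s{\cal L}}\zeta)\,ds$. Each initial variable is thus joined to the origin by at most two propagators, and for a site outside $[-R,R]$ one of them spans a distance greater than $R/2\ge15\Theta$. Hence $Y^{(0)}$ and $DY^{(1)}$ are defined for data of polynomial growth in $j$, and restricting such data to $|j|\le R$ changes them by at most $\Lambda^Ce^{-R/2}\le\rho^3$.

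Let $\omega=2\sin(k/2)$ with $|k|<\pi$. Direct substitution shows that the displacements
\be
\big[\cos kj-(M-1)\tan(k/2)\sin k|j|\big]e^{i\omega t},\qquad
\frac{\sin kj}{\sin k}\,e^{i\omega t},\qquad
(-1)^j\big[1+j+2(M-1)|j|\big]e^{2it}
\label{waves}
\ee
solve the harmonic equations. We call them the even wave, the odd wave and the background. We take for $\zeta^*$ the initial data of the background on $|j|\le R$, so that $\|\zeta^*\|\le CR^{3/2}$.

An impurity displacement $e^{i\nu t}$ produces the record $\chi(\nu)e_\nu$, with $\chi=e^{i\nu\tau}-1$ for the position and $\chi=iM\nu$ for the momentum. For $|\nu|<2$, let $W_\nu$ be the initial data of the even wave with $\omega=\nu$, divided by $\chi(\nu)$. Away from the zeros of $\chi$ the claims follow, because $DY(0)=Y^{(0)}$ and Eq.~(\ref{cauchy}) gives $DY(\zeta^*)=Y^{(0)}+O(g\Lambda^C)$.

For $2<\nu<6$, take the odd wave with $\omega=\nu-4$. Its bond amplitudes are
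\[
A_j(\omega)=\frac{\cos k(j+\frac12)}{\cos(k/2)}=A_{-1-j}(\omega).
\]
For $j\ge0$ these are polynomials in $\omega$, with $|A_j|\le2j+1$ on $[-2,2]$ and $A_j(2)=(-1)^j(2j+1)$. The bond amplitudes of the background are, for $j\ge0$,
\[
b_j=-(-1)^j[2+(2M-1)(2j+1)],\qquad b_{-1-j}=(-1)^j[2+(2M-3)(2j+1)],
\]
so that
\[
B_j\equiv b_j^2-b_{-1-j}^2=8(2j+1)[1+(M-1)(2j+1)]>0.
\]
The derivative of $Y^{(1)}$ at the background, in the direction of the odd wave, is the record of a harmonic chain that starts with zero data and is driven by the bond forces $\Phi_je^{i\nu t}$, with $\Phi_j=3b_j^2A_j$. This driven chain has a solution $w_je^{i\nu t}$ if
\[
w_{j+1}+w_{j-1}+(M_j\nu^2-2)w_j=-(\Phi_j-\Phi_{j-1}).
\]
Since $M_j\nu^2-2\ge\nu^2-2>2$, a Neumann series gives a solution with $|w_j|\le C(1+|j|)^3$, locally uniformly in $\nu$. Define $\vartheta\in(0,1)$ by $\vartheta+1/\vartheta=\nu^2-2$. Multiplication by $(-\vartheta)^{|j|}$ and summation over $j$ yield
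\be
w_0(\nu)=-\frac{3(1+\vartheta)}{M\nu^2-2-2\vartheta}\sum_{j\ge0}(-\vartheta)^jB_jA_j(\nu-4).
\label{vertex}
\ee
This function is analytic on $(2,6)$. It is continuous at $\nu=6$, where every term of the sum is positive. Its zeros therefore do not accumulate in $(2,6)$. Let ${\cal Z}$ consist of these zeros and those of $\chi$.

Let $W^{\rm odd}$ and $W^{\rm dr}$ be the initial data of the odd wave and of $w_je^{i\nu t}$. By Eq.~(\ref{cauchy}),
\[
DY(\zeta^*)\big[g^{-1}W^{\rm odd}+W^{\rm dr}\big]
=g^{-1}Y^{(0)}W^{\rm odd}+\big[DY^{(1)}(\zeta^*)W^{\rm odd}+Y^{(0)}W^{\rm dr}\big]+O(g\Lambda^C).
\]
Without truncation the first term on the right vanishes, and the bracket equals $w_0\chi(\nu)e_\nu$. Truncation adds $O(\rho^3/g)$, which is $O(\rho^2)$ because $\lambda>\ell$. Division by $w_0\chi$ proves Eq.~(\ref{columns}). $\square$

\section{Position time series analysis}

Divide the real line into cells of length $r$. Since the position is unbounded, we start it uniformly in one cell, independently of $(q,v)$. The changes of the cell label between successive readings then form a stationary sequence. Let $H_m$ be the Shannon entropy of $m$ consecutive changes, or equivalently of the cells occupied at times $\tau,\dots,m\tau$. The $(r,\tau)$ entropy at embedding dimension $m$ is
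\be
h^{(m)}(r,\tau)=\frac1\tau\,(H_{m+1}-H_m).
\label{defh}
\ee

\medskip\noindent{\bf Theorem 1.} {\it In the limit (\ref{limit}), the entropy of the position behaves as follows.

(a) If $m/\lambda\to0$, then $h^{(m)}(r,\tau)=\lambda/\tau+o(\lambda)$.

(b) If $m/\lambda\to\infty$, then $h^{(m)}(r,\tau)$ is given by Eq.~(\ref{law}).}\medskip

The proof occupies the rest of this section. By stationarity $H_{m+1}-H_m$ is nonincreasing in $m$, so
\be
\frac{H_{2m}-H_m}{m\tau}\le h^{(m)}\le\frac{H_m}{m\tau}.
\label{concave}
\ee
Let $S_m$ be the entropy of the word $(\lfloor y_\alpha/\rho\rfloor)_{\alpha<m}$. Each change of label exceeds $\lfloor y_\alpha/\rho\rfloor$ by $0$ or $1$, so $|H_m-S_m|\le m\ln2$. The hypotheses are unaffected by $m\to2m$. It therefore suffices to prove the two formulas with $S_m/\Theta$ in place of $h^{(m)}$. Passing to subsequences, we may assume that $\lambda\le\ell$ throughout or that $\lambda>\ell$ throughout.

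{\it Upper bound.} Comparison with a two-sided geometric distribution shows that an integer random variable $k$ has entropy
\be
H(k)\le\ln(1+\langle|k|\rangle)+C.
\label{integer}
\ee
Hence $S_m\le m(\lambda+C)$, which is the upper bound in case (a). Applied conditionally on an event of probability $p$, Eq.~(\ref{integer}) shows that the event contributes at most $mp[\lambda+\ln(1/p)+C]$ to the entropy. We may thus condition on $G$ at a cost $o(m\lambda)$.

In case (b) we show that the low temporal frequencies of two neighboring particles, together with a few boundary values, determine the record. The idea combines determining modes~\cite{Foias} with the use of the lattice index as an evolution variable~\cite{James}.

Fix $\kappa>0$, and set
\[
L=\lceil2\lambda/\kappa\rceil,\qquad \omega_*^2=2+2\cosh(\kappa+1/L),\qquad \rho_1=\rho\Lambda^{-c_0},\qquad \rho_2=\min(1,\rho_1/g).
\]
The constant $c_0$ is chosen below, and $L<R$ because $m/\lambda\to\infty$. Let $\xi_j(t)=[x_j(t)-X(0)]/\sqrt T$. For $\omega\in(2\pi/\Theta)\mathbb Z$ write $\hat u(\omega)=\Theta^{-1}\int_0^\Theta ue^{-i\omega t}dt$. To a trajectory in $G$ we assign a list of rounded numbers:

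(i) $\xi_j$ and $v_j$ at $t=0$ and $t=\Theta$, for $|j|\le L$, to accuracy $\rho_1$;

(ii) the real and imaginary parts of $\hat\xi_0(\omega)$, for $0\le\omega\le\omega_*$, to accuracy $\rho_1$;

(iii) those of $\hat\xi_1(\omega)$, at the same frequencies, to accuracy $\rho_2$.

Take two trajectories in $G$ with the same list, and let $u_j$ be the difference of their $\xi_j$. For $|j|<L$,
\be
M_j\ddot u_j=u_{j+1}+u_{j-1}-2u_j+\phi_j-\phi_{j-1},\qquad |\phi_j|\le3g\Lambda^2|u_{j+1}-u_j|.
\label{diff}
\ee
With $[u]=u(\Theta)-u(0)$, integration by parts gives
\be
\hat u_{j+1}+\hat u_{j-1}+(M_j\omega^2-2)\hat u_j=F_j,\qquad
F_j=\frac{M_j}\Theta\big(i\omega[u_j]+[\dot u_j]\big)-\hat\phi_j+\hat\phi_{j-1}.
\label{recursion}
\ee
Introduce the weights $c_j=\cosh\kappa j$, which satisfy $c_{j+1}+c_{j-1}=2c_j\cosh\kappa$, and put
\[
a(\omega)=\max_{|j|\le L}\frac{|\hat u_j|}{c_j},\qquad
a_\partial(\omega)=\max_{j=\pm L}\frac{|\hat u_j|}{c_j},\qquad
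\bar F(\omega)=\frac1{1+\omega^2}\max_{|j|<L}\frac{|F_j|}{c_j}.
\]
Norms of these functions are $\ell^2$ norms over $\omega$. We bound each squared maximum by the sum of the squares, and use Parseval's identity, Eq.~(\ref{diff}) and item (i). This gives
\be
\|\bar F\|\le\Lambda^C(g\|a\|+\rho_1),\qquad \|a_\partial\|\le\Lambda^Ce^{-\kappa L}\le\rho_1.
\label{source}
\ee

Suppose that $|\omega|>\omega_*$. If the maximum defining $a$ is attained at an interior site, Eq.~(\ref{recursion}) at that site gives $(\omega^2-2-2\cosh\kappa)a\le(1+\omega^2)\bar F$. The factor on the left is at least $(1+\omega^2)/CL$. In either case,
\be
a\le a_\partial+CL\bar F\qquad(|\omega|>\omega_*).
\label{high}
\ee
If $|\omega|\le\omega_*$, we solve Eq.~(\ref{recursion}) outward from the sites $0$ and $1$. Away from the impurity the transfer matrix has bounded entries, determinant $1$, and trace of modulus at most $2\cosh(\kappa+1/L)$. Its $k$th power has norm at most $CLe^{\kappa k}$ for $k\le L$. Therefore
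\be
a\le CL^2\big(|\hat u_0|+|\hat u_1|+\bar F\big)\qquad(|\omega|\le\omega_*).
\label{low}
\ee

Equations (\ref{source})--(\ref{low}) and items (ii) and (iii) imply $\|a\|\le\Lambda^C(g\|a\|+\rho_2)$. Since $g\Lambda^C\to0$, we obtain $\|a\|\le\Lambda^C\rho_2$, and so $g\|a\|\le\Lambda^C\rho_1$. By Eqs.~(\ref{source}) and (\ref{high}), the high-frequency part of $a$ then has norm at most $\Lambda^C\rho_1$. By Eq.~(\ref{diff}), so does the high-frequency part of $\ddot u_0$. Each low-frequency coefficient of $\ddot u_0$ equals $-\omega^2\hat u_0+(i\omega[u_0]+[\dot u_0])/\Theta$, which is $O(\rho_1)$ by items (i) and (ii). Integrating from $t=0$, we find
\[
\sup_{0\le t\le\Theta}|\dot u_0(t)|\le\Lambda^C\rho_1,
\]
with $C$ independent of $c_0$. For large enough $c_0$ the two records differ by less than $\rho$ in every component. Each list is then compatible with at most $2^m$ words.

It remains to count the lists. All listed numbers are bounded by $\Lambda^C$. Item (i) contributes $O(\lambda^2)=o(m\lambda)$ to the logarithm of the count. Items (ii) and (iii) each contain $\omega_*\Theta/\pi+O(1)$ numbers. Each number contributes $\lambda+O(\ln\Lambda)$ in item (ii) and $(\lambda-\ell)_++O(\ln\Lambda)$ in item (iii). Since $\omega_*\to2\cosh(\kappa/2)$ and $\kappa$ is arbitrary,
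\be
S_m\le\frac{2\Theta}\pi\big[\lambda+(\lambda-\ell)_+\big]+o(m\lambda).
\label{upper}
\ee
Together with $S_m\le m(\lambda+C)$, this is the required bound if $\lambda\le\ell$ or if $s_2=4/\pi$. In the remaining case $\lambda>\ell$ and $s_2=1/\tau$. We apply the bound already proved with $\lambda$ replaced by $\ell$, which gives $\Theta s_1\ell+o(m\lambda)$. Passing from cells of length $g$ to cells of length $\rho$ adds at most $m(\lambda-\ell+\ln3)$. The upper bound is complete.

{\it Lower bound.} We use the Carbery-Wright inequality (Theorem 8 of Ref.~\cite{CW}). For any log-concave probability measure, any nonzero real polynomial $J$ of degree at most $D$, and any $t>0$, it states that
\be
{\rm Prob}\big(|J|\le t^D\|J\|_2\big)\le C_0Dt,
\label{cw}
\ee
where $\|J\|_2$ is the $L^2$ norm and $C_0$ is an absolute constant. We apply it to $\mu_0$. We also need
\be
|J(\zeta)|\le\Lambda^{CD}\|J\|_2\qquad(\zeta\in\mathbb C^n,\ \|\zeta\|\le\Lambda^3).
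\label{point}
\ee
To prove this, expand $J$ in products of the orthonormal polynomials of the marginals of $\mu_0$. There are at most $(n+1)^D$ terms. Each marginal has density at least $1/C$ on $[-1,1]$. Expansion in Legendre polynomials then bounds its orthonormal polynomial of degree $k$ by $(C\Lambda^3)^k$ on the disk of radius $\Lambda^3$. The Cauchy-Schwarz inequality gives Eq.~(\ref{point}).

These two facts turn a Jacobian at a single complex point into a bound on the entropy.

\medskip\noindent{\bf Lemma 3.} {\it Suppose that a $d\times d$ minor $J$ of $DY$ has modulus at least $e^{-\Delta}$ at some complex point of norm at most $\Lambda^3$, with $\Delta=O(m\lambda)$. Then $S_m\ge d\lambda-\Delta-o(m\lambda)$.}\medskip

{\it Proof.} The degree of $J$ is at most $D=2Km\le2\Lambda^2$, and $D\ln\Lambda=o(m\lambda)$ by Eq.~(\ref{limit}). Use Eqs.~(\ref{dom}), (\ref{cw}) and (\ref{point}) with $t=\Lambda^{-3}$. They give an event $G'\subset G$, with $\mu(G')\to1$, on which
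\[
|J(\zeta)|\ge J_0\equiv e^{-\Delta}\Lambda^{-CD}=e^{-\Delta-o(m\lambda)}.
\]
Fix a word. By Lemma 1, on $G'$ it confines the $d$ components of $Y$ that enter $J$ to a cube of side $3\rho$. Freeze the $n-d$ variables that do not label columns of $J$. By B\'ezout's theorem, each point of the cube has at most $(2K+1)^d$ preimages with $J\ne0$. By the change-of-variables formula, the part of the preimage of the cube where $|J|\ge J_0$ has volume at most $[3(2K+1)\rho]^d/J_0$.

The marginals of $\mu_0$ have bounded densities. Integrating over the frozen variables and using Eq.~(\ref{dom}), we see that every word has probability at most $e^{-d\lambda+\Delta+o(m\lambda)}$ conditionally on $G'$. The lemma follows, since $S_m$ is at least $\mu(G')$ times the entropy conditioned on $G'$. $\square$

To find a minor, let $W$ be an $n\times d$ matrix with columns $W_\nu$, and let $\sigma$ be the least singular value of $DY\,W$ at a given point. By the Cauchy-Binet formula, some $d\times d$ minor of $DY\,W$ has modulus at least $2^{-m}\sigma^d$. A second use of that formula, together with Hadamard's inequality, gives a minor of $DY$ with
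\be
|J|\ge2^{-m}(\sigma/n)^d\prod_\nu\|W_\nu\|^{-1}.
\label{minor}
\ee

In case (a) we work at the point $0$. Choose $d=m$ equally spaced frequencies in a fixed compact subinterval of $(0,2)\setminus{\cal Z}$ that is shorter than $\pi/\tau$. The vectors $e_\nu$ form a Vandermonde matrix whose $k$th and $l$th nodes are at least $|k-l|/Cm$ apart. By Lagrange interpolation and the inequality $m^k/k!\le e^m$, its inverse has norm at most $e^{Cm}$. Since $m=o(\lambda)$, the error $O(\rho)$ in Lemma 2 is negligible and $\sigma\ge e^{-Cm}$. Thus we may take $\Delta=O(m^2+m\ln\Lambda)=o(m\lambda)$, and Lemma 3 gives $S_m\ge m\lambda-o(m\lambda)$.

In case (b) we work at $\zeta^*$. Consider the intervals
\[
I_1=(-2,\,-2+2\pi s_1)\subset(-2,2),\qquad I_2=(-2+2\pi s_1,\,-2+2\pi s_2)\subset(2,6).
\]
The second may be empty, and we discard it if $\lambda\le\ell$. Fix $\eta>0$. Remove finitely many intervals, of total length at most $\eta$, so as to leave compact sets disjoint from ${\cal Z}$. In these sets take all frequencies of the grid $(2\pi/\Theta)\mathbb Z$. There are $d_1\ge(s_1-\eta)\Theta$ of them in $I_1$ and, if $\lambda>\ell$, there are $d_2\ge(s_2-s_1-\eta)\Theta$ in $I_2$.

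All these frequencies lie in an open interval of length at most $2\pi/\tau$. Their vectors $e_\nu$ are therefore orthogonal, with norm $\sqrt m$, and Eq.~(\ref{columns}) gives $\sigma\ge1$. If $\lambda\le\ell$, Eq.~(\ref{minor}) allows $\Delta=O(m\ln\Lambda)$, and so $S_m\ge d_1\lambda-o(m\lambda)$. If $\lambda>\ell$, it allows $\Delta=d_2\ell+O(m\ln\Lambda)$, and so
\[
S_m\ge d_1\lambda+d_2(\lambda-\ell)-o(m\lambda).
\]
As $\eta\to0$ these bounds match the upper bound. Theorem 1 is proved.

\section{Momentum time series analysis}

For the momentum, $H_m$ is the entropy of the word $(\lfloor P(\alpha\tau)/r\rfloor)_{\alpha<m}$, and $h^{(m)}$ is again defined by Eq.~(\ref{defh}). Now $H_m$ is exactly $S_m$ for the second record in Eq.~(\ref{records}). Lemmas 1--3 were proved for both records, and the upper bound controlled the impurity velocity uniformly in time. The argument of Sec.~III therefore applies without change.

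\medskip\noindent{\bf Theorem 2.} {\it Both parts of Theorem 1 hold for the momentum.}\medskip

One might suspect that the kink merely reflects a broader power spectrum. To test this we use a Gaussian surrogate~\cite{Theiler}, the centered Gaussian sequence that has exactly the momentum autocorrelation function of the anharmonic chain. Let $H_m^{\rm G}$ be its block entropy.

\medskip\noindent{\bf Theorem 3.} {\it In the limit (\ref{limit}), with $m/\lambda\to\infty$ and $\lambda>\ell$,
\be
\frac{H_m^{\rm G}-H_m}{m\tau}\ge(s_3-s_2)(\lambda-\ell)-o(\lambda).
\label{surrogate}
\ee
The coefficient $s_3-s_2$ is positive for $\tau<\pi/4$ and equals $2/\pi$ for $\tau\le\pi/6$.}\medskip

{\it Proof.} The vector $y$ is centered. Let $\Gamma$ be its covariance matrix, and put $\tilde Y=Y^{(0)}+gY^{(1)}$. The proof of Lemma 1 gives $|y-\tilde Y|\le\Lambda^Cg^2$ on $G$. For a real unit vector $c$, consider the cubic polynomial $J=c\cdot\tilde Y$. By Eqs.~(\ref{dom}) and (\ref{cw}), $|J|\ge\|J\|_2/C$ on a subset of $G$ of probability at least $1/2$. By Eq.~(\ref{point}) and Cauchy's estimate, the gradient of $J$ at $\zeta^*$ is at most $\Lambda^C\|J\|_2$. Lemma 2 then gives
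\be
(c\cdot\Gamma c)^{1/2}\ge\Lambda^{-C}\,\frac{|c\cdot e_\nu|-o(1)}{\|W_\nu\|}-\Lambda^Cg^2.
\label{variance}
\ee

Select grid frequencies in $(0,\pi s_3)\cap{\cal I}$ as in Sec.~III. The vectors $e_{\pm\nu}$ are orthogonal, and the real vectors in their span form a space of dimension $d\ge(s_3-\eta)\Theta$. The frequencies below $2$ give a subspace of dimension $d_1\ge(s_1-\eta)\Theta$. Each unit vector in either space has $|c\cdot e_\nu|\ge1$ for some frequency belonging to that space. By Eq.~(\ref{variance}) and the minimax principle, $\Gamma$ has $d$ eigenvalues above $g^2\Lambda^{-C}$, of which $d_1$ are above $\Lambda^{-C}$.

A cube of side $\rho$ projects onto an interval of length at most $\rho\sqrt m$ along each eigenvector. Its Gaussian probability is thus at most $(\rho\Lambda^C)^dg^{d_1-d}$. Letting $\eta\to0$ gives $H_m^{\rm G}\ge\Theta[s_1\ell+s_3(\lambda-\ell)]-o(m\lambda)$. Subtracting $H_m=\Theta[s_1\ell+s_2(\lambda-\ell)]+o(m\lambda)$ proves the claim. $\square$

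We finally drop the restriction (\ref{limit}), so as to include the strongly chaotic regime. The following bound shows that the slope never exceeds a constant times the microscopic frequency $\Omega=(1+\beta T)^{1/4}$, however densely the signal is sampled. Its proof is a local version of the argument for Ruelle's inequality~\cite{Ruelle}. Entropy bounds of a related kind are known for dissipative extended systems~\cite{Collet}.

\medskip\noindent{\bf Theorem 4.} {\it There is a constant $C$, depending only on $M$, such that for all $N\ge2$, $\beta\ge0$, $T>0$, $\tau>0$, $m\ge1$ and $\lambda\ge1$ the momentum satisfies}
\be
h^{(m)}(r,\tau)\le C\Big(\Omega\lambda+\frac{\lambda^2}{m\tau}+\frac1\tau\Big).
\label{allT}
\ee

{\it Proof.} Use $\Omega q_j$ as the new bond variables and $\Omega t$ as the new time. Equation~(\ref{motion}) keeps its form, with $f(q)=\Omega^{-2}q+(1-\Omega^{-4})q^3$. The corresponding potential is at most $1$ for $|q|\le1$ and at least $q^2/4$ for $|q|\ge1$. Equation~(\ref{dom}) holds for every $g$, so all $q_j$ and $v_j$ have $L^p(\mu)$ norms at most $C\sqrt p$.

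Let $Z(t)$ be the list of cell labels of $q_j(t)$ and $v_j(t)$ for $|j|\le\lambda$, where site $j$ is given cells of length $\rho e^{|j|}$. By Eq.~(\ref{integer}), $H(Z(0))\le C\lambda^2$. Draw two trajectories independently conditionally on a common $Z(0)$, so that each has law $\mu$, and mark the second with a prime. Let $\delta_j=|q_j-q_j'|+|v_j-v_j'|$. The $L^2$ norm of $\delta_j(0)$ is at most $C\rho e^{|j|}$ at every site. Moreover,
\[
\delta_j(t)\le\delta_j(0)+\sum_{|i-j|\le1}\int_0^tk_i(s)\delta_i(s)\,ds,\qquad k_i=C(1+q_i^2+q_i'^2),
\]
with distances measured on the ring. By stationarity, the $L^p$ norm of $k_i(s)$ is at most $Cp$.

Iterate this inequality. In the $l$th term apply H\"older's inequality, with exponent $2l$ for each factor $k$ and exponent $2$ for $\delta$. The mean of that term is at most
\[
\frac{(3t)^l}{l!}(Cl)^l\,C\rho e^{|j|+l}\le C\rho e^{|j|}(C't)^l.
\]
For $t\le t_0=1/(2C')$ the series converges, and the same estimate shows that the remainder tends to zero. Hence $\langle\delta_j(t)\rangle\le C\rho e^{|j|}$ on $[0,t_0]$.

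If $b$ is an integer label and $b'$ is its copy, conditional independence gives $H(b\,|\,Z(0))=H(b\,|\,Z(0),b')\le H(b-b')$. By Eq.~(\ref{integer}), each label in $Z(t_0)$ and each momentum reading in $[0,t_0]$ therefore has conditional entropy at most $C$ given $Z(0)$. In particular $H(Z(t_0)\,|\,Z(0))\le C\lambda$. The record contains at most $\Omega m\tau/t_0$ complete steps of length $t_0$. Stationarity and the chain rule give
\[
H_m\le C(\lambda^2+\Omega m\tau\lambda+m),
\]
and Eq.~(\ref{concave}) completes the proof. $\square$

\section{Discussion}

The two slopes have a simple meaning. Waves with frequencies up to $2$ reach the impurity from two sides, and each side supplies $2/\pi$ real numbers per unit time. In the harmonic chain the impurity feels only the even combination, an instance of the known loss of observability through symmetry~\cite{Whalen}. The interaction exposes the odd combination, with relative amplitude $\beta T$. Higher orders create new frequencies, but these are functions of the waves already counted, up to boundary data of negligible entropy. A Gaussian surrogate treats the new frequencies as independent, which is why its entropy is larger.

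These results make the conclusion of Ref.~\cite{RCB} quantitative. For the sampling time $\tau=1$ used there, the slope changes from $2/\pi$ to $1$ at
\[
r_*=\sqrt T\,(\beta T)^{1+o(1)}.
\]
The first slope measures the phonon bandwidth, and the kink measures $\ln(\beta T)$. Weakly anharmonic and harmonic motion are thus told apart at leading order.

Two interpretations in Ref.~\cite{RCB} do not extend to the limit (\ref{limit}). The entropy has no low-energy plateau there, and the position carries the same leading information as the momentum. The reported plateau lies at $0.19\le r\le0.59$ for $\epsilon=0.01$, where $r>\sqrt T$. It was also obtained with the Grassberger-Procaccia estimator from a finite record. Our asymptotic formulas concern the Shannon entropy of the equilibrium ensemble and do not describe that range.

The results also refine the requirement that $m$ exceed the dimension of the system~\cite{Cencini}. At finite resolution the relevant scale of $m$ is $\lambda$. Much shorter blocks give the slope $1/\tau$, as a sampled Langevin momentum does for every $m$. Much longer blocks give Eq.~(\ref{law}), however large $N$ may be. Theorem 4 extends the distinction from Langevin noise to every temperature, provided that $\Omega\tau$ and $\lambda/m$ are small and $\lambda$ is large.

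Several limits should be kept in mind. The kink detects anharmonicity, and it does not establish a positive Lyapunov exponent. At fixed $\beta T$ we have only the upper bound (\ref{allT}), so we neither confirm nor exclude a change of behavior near the threshold $\epsilon\approx1$ of Ref.~\cite{RCB}. The upper bound in Eq.~(\ref{law}) persists for all larger $m$ by monotonicity, but the lower bound is proved only in the range (\ref{limit}). Finally, estimating these entropies by counting words would require very long records.

\section{Conclusions}

We have determined the leading $(r,\tau)$ entropy of an impurity in a long, weakly anharmonic FPU chain, for both position and momentum and for any fixed mass $M\ge1$. Under dense sampling the information dimension per unit time passes from $2/\pi$ to $4/\pi$ at the resolution $\beta T^{3/2}$, and it keeps the second value to all orders in the interaction. The record of one particle therefore reveals the order of magnitude of the microscopic nonlinearity, and a deterministic structure that its power spectrum does not contain, at an embedding dimension independent of the size of the chain.

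\end{document}
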